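# MAGNETOSPHERIC CHAOS AND THE PLATEAU OF THE CORRELATION DIMENSION

Claude

*Autonomous unpublished manuscript*

*Abstract*

The hypothesis of magnetospheric chaos is tested by computing the correlation dimension of delay vectors, and by reading the dimension of the attractor from the plateau reached as the number $m$ of delays grows. In this study we determine when that reading is correct. Consider a smooth system with finitely many periodic points of each period. Almost every smooth measurement with $q$ channels returns $\min\{qm,D\}$, for every $m$ and every measure of correlation dimension $D$, if and only if at each periodic point of minimal period $k$ all eigenvalues have geometric multiplicity at most $qk$.

Without this condition the plateau can be false, even for an infinite noise-free record. We construct chaotic flows of arbitrarily large correlation dimension for which every Lipschitz scalar measurement, with any delay and any $m$, gives a value below 3. For a hyperbolic system of identical cells, of dimension $n$, we compute the false plateau exactly and find that it grows like $\sqrt{8n}$.

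## 1. Magnetospheric Dynamics and the Dimension Test

During a substorm, energy stored in the magnetotail is released in a burst. Pavlos (2012, originally presented in 1989) proposed that this behaviour reflects a chaotic attractor. He suggested detecting it by the method of Grassberger and Procaccia (1983): one forms delay vectors from a measured signal and lengthens them until their correlation dimension stops growing. Low plateaus were soon reported for the AE index (Vassiliadis et al., 1990). They were then disputed as effects of autocorrelation (Theiler, 1986; Prichard and Price, 1992).

Both sides of this debate take for granted that ideal data from a deterministic system would give the right answer. The mathematical basis is the plateau law of Ding et al. (1993) and Sauer and Yorke (1997). In the form given in the abstract of the latter paper, it says that for an invariant measure of correlation dimension $D$, almost every $C^1$ measurement gives the value $D$ as soon as $m\ge D$.

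In this study we show that the law in this form is false, and that no restriction on the number of periodic points can repair it (Theorem 2). We find the necessary and sufficient condition under which it holds for smooth measurements (Theorem 1). We also find the exact law that replaces it in a hyperbolic family where the condition fails (Theorem 3).

## 2. Chaotic Dynamics and Delay Coordinates

Let $M\subset\mathbb R^N$ be a smooth $n$-dimensional manifold, and let $T:M\to M$ be a smooth diffeomorphism onto its image. The main example is the time-$\tau$ map of

$$\dot x=F(x). \tag{2.1}$$

Let $\mu$ be a probability measure with compact support $X\subset M$. A measurement with $q$ channels is a map $h:M\to\mathbb R^q$, and its delay map is

$$\phi_m(x)=\big(h(x),h(Tx),\dots,h(T^{m-1}x)\big)\in\mathbb R^{qm}.$$

The correlation integral of a measure $\nu$ is

$$C_\nu(\varepsilon)=(\nu\otimes\nu)\{(y,y'):|y-y'|\le\varepsilon\}.$$

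We write $\underline D(\nu)$ and $\overline D(\nu)$ for the lower and upper limits of $\ln C_\nu(\varepsilon)/\ln\varepsilon$ as $\varepsilon\to0$, and $D(\nu)$ when they agree.

If $\mu$ is ergodic, the empirical measures of almost every orbit converge weakly to $\mu$. The correlation sums of the data then converge to $C_{\phi_m\mu}(\varepsilon)$ at its continuity points. Omitting pairs that lie within a fixed time window does not change this limit. So the dimension of the image measure $\phi_m\mu$ is what the test measures with ideal data.

A statement holds for *almost every* $h$ of class $C^r$ if there is a finite-dimensional space $\mathcal P$ of smooth maps such that, for every $h_0\in C^r$, it holds for $h=h_0+g$ for Lebesgue almost every $g\in\mathcal P$. This is prevalence in the sense of Hunt, Sauer and Yorke (1992). The signs $\lesssim,\gtrsim,\asymp$ hide constants independent of the scales $\varepsilon,r$ and of the points considered.

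We need three elementary facts.

**Lemma 1.** *If a box with sides $l_1,\dots,l_d$, parallel to a fixed basis, has $\nu$-mass at least $w$, then*

$$C_\nu(\varepsilon)\gtrsim w^2\prod_j\min\{1,\varepsilon/l_j\}.$$

*Proof.* Divide the box into $\lesssim\prod_j\max\{1,l_j/\varepsilon\}$ cells of diameter at most $\varepsilon$. Apply the Cauchy–Schwarz inequality to their masses. ∎

Lemma 1 and the Lipschitz property of $\phi_m$ give

$$\underline D(\phi_m\mu)\le\min\{qm,\underline D(\mu)\},\qquad \overline D(\phi_m\mu)\le\min\{qm,\overline D(\mu)\}. \tag{2.2}$$

**Lemma 2.** *Let $K\subset\mathcal P$ be compact and $W\in L^1(\mu\otimes\mu)$. Suppose that for all $\varepsilon>0$ and almost all $(x,y)$,*

$$\mathrm{Leb}\{g\in K:|\phi_m(x)-\phi_m(y)|\le\varepsilon\}\le\varepsilon^tW(x,y).$$

*Then $\underline D(\phi_m\mu)\ge t$ for almost every $g\in K$.*

*Proof.* Fubini's theorem gives $\int_KC_{\phi_m\mu}(\varepsilon)\,dg\lesssim\varepsilon^t$. For $t'<t$, the sum $\sum_j2^{jt'}C_{\phi_m\mu}(2^{-j})$ is therefore integrable over $K$, and so finite almost everywhere. ∎

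**Lemma 3.** *Let $\mu$ have density $\asymp|x-p|^{-\kappa}$ on a smooth $e$-dimensional disc centred at $p$, or on a closed $e$-manifold containing $p$, where $e/2\le\kappa<e$. Then $\mu(B(p,r))\asymp r^{e-\kappa}$ and $D(\mu)=2(e-\kappa)$.*

*Proof.* The first claim follows by integration. For the second, $C_\mu(\varepsilon)\ge\mu(B(p,\varepsilon/2))^2$, while

$$C_\mu(\varepsilon)\lesssim\mu(B(p,3\varepsilon))^2+\varepsilon^e\int_{|x-p|>2\varepsilon}|x-p|^{-2\kappa}dx\lesssim\varepsilon^{2(e-\kappa)}\ln(1/\varepsilon).\qquad∎$$

## 3. The Relation of the Measured Dimension with the Dimension of the Attractor

### 3.1 When the plateau is true

Call a periodic point $p$ of minimal period $k$ **$q$-observable** if every complex eigenvalue of $DT^k(p)$ has geometric multiplicity at most $qk$.

**Theorem 1.**

*(a) Suppose that $X$ contains finitely many points of period at most $2m$, and that those of period less than $m$ are $q$-observable. Then for almost every $h$ of class $C^r$, $1\le r\le\infty$,*

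$$\underline D(\phi_m\mu)=\min\{qm,\underline D(\mu)\}. \tag{3.1}$$

*If $D(\mu)$ exists, so does $D(\phi_m\mu)$.*

*(b) If some periodic point of $T$ is not $q$-observable, there is a measure $\mu$ such that $\overline D(\phi_m\mu)\le D(\mu)-\tfrac12$ for every smooth $h$ and every $m$.*

Thus, when $T$ has finitely many periodic points of each period, (3.1) holds for all $\mu$, all $m$ and almost every smooth $h$ exactly when all periodic points are $q$-observable.

For the proof we compactify the set of pairs of distinct points. Let $Z$ be the closure in $X\times X\times S^{N-1}$ of the triples $(x,y,(x-y)/|x-y|)$ with $x\ne y$. If $(x,x,v)\in Z$, then $v$ is tangent to $M$ at $x$. For $h=h_0+g$ and $z=(x,y,v)\in Z$, put

$$\Psi_g(z)=\frac{\phi_m(x)-\phi_m(y)}{|x-y|}\quad(x\neq y),\qquad \Psi_g(z)=D\phi_m(x)v\quad(x=y).$$

Then $\Psi_g(z)=L_zg+b_z$, where $L_z:\mathcal P\to\mathbb R^{qm}$ is linear, and $L_z$ and $b_z$ are continuous in $z$. Let $\Sigma$ be the compact set of $z$ for which $L_z$ is not onto.

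We let $\mathcal P$ contain all polynomial maps of degree at most $2m-1$. These can take prescribed values at any $2m$ points, or prescribed derivatives at any $m$ points.

**Lemma 4.**

*(i) Let $(x,y,v)\in\Sigma$. If $x\ne y$, both points have period at most $2m$. If $x=y$, this point has period less than $m$.*

*(ii) Let $Z'\subset Z$ and $K\subset\mathcal P$ be compact, with $\Psi_g(z)\ne0$ for all $g\in K$ and $z\in\Sigma\cap Z'$. Then for $0<t\le qm$ and all $(x,y,v)\in Z'$ with $x\ne y$,*

$$\mathrm{Leb}\{g\in K:|\phi_m(x)-\phi_m(y)|\le\varepsilon\}\lesssim(\varepsilon/|x-y|)^t. \tag{3.2}$$

*Proof.* (i) Let $x\neq y$. By interpolation, failure of surjectivity gives a nontrivial relation between point masses,

$$\sum_{i<m}a_i(\delta_{T^ix}-\delta_{T^iy})=0.$$

Suppose that $x$ has no period at most $2m$. The points $T^ix$, $i<m$, are then distinct, so one of them must equal some $T^jy$ with $j<m$. By injectivity, $y=T^lx$ or $x=T^ly$ with $0<l<m$. In either case $y$ also has no period at most $2m$, so by symmetry we may take $y=T^lx$.

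The points $x,\dots,T^{l+m-1}x$ are distinct. If $i$ is the least index with $a_i\ne0$, the relation puts mass $a_i$ at $T^ix$, which is a contradiction. The same argument applies to $y$.

If $x=y$ and $x,\dots,T^{m-1}x$ are distinct, the derivatives of $g$ at these points are free and $DT^i(x)v\neq0$. Hence $L_z$ is onto.

(ii) By compactness, there are $\eta>0$ and an open neighbourhood $O$ of $\Sigma\cap Z'$ in $Z'$ such that $|\Psi_g(z)|\ge\eta$ on $K\times O$. On the compact set $Z'\setminus O$, the $qm$-th singular value of $L_z$ is bounded below. In both regions,

$$\mathrm{Leb}\{g\in K:|\Psi_g(z)|\le\delta\}\lesssim\min\{1,\delta\}^{qm}\le\delta^t.$$

Take $\delta=\varepsilon/|x-y|$. ∎

*Proof of Theorem 1(a).* The set $\mathcal G$ of $g$ for which $\Psi_g$ has no zero on $\Sigma$ is open. We show that it has full measure.

By Lemma 4(i), $\Sigma$ contains only finitely many pairs with $x\ne y$. For each of them, $h(x)\ne h(y)$ for almost every $g$.

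It remains to treat $z=(p,p,v)$, where $p$ is one of finitely many points of minimal period $k<m$. Put $B=DT^k(p)$ and define the covectors

$$\omega_{i\gamma}=Dh^\gamma(T^ip)\,DT^i(p),\qquad 0\le i<k,\quad 1\le\gamma\le q.$$

The affine map from $g$ to these $qk$ covectors is onto. The components of $\Psi_g(z)$ are the numbers $\omega_{i\gamma}B^jv$ with $i+kj<m$. For each $i$, the number of admissible $j$ is $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$.

Let $V=\mathrm{span}\{B^jv:j\ge0\}$. If $\dim V\ge\lceil m/k\rceil$, the vectors $B^jv$ that occur are independent, and so $z\notin\Sigma$. For $z\in\Sigma$ we therefore have $\dim V\le\lfloor m/k\rfloor$. Then $\Psi_g(z)=0$ forces every $\omega_{i\gamma}$ to vanish on $V$. Since $V$ is $B$-invariant, they all vanish on some complex eigenvector of $B$.

Now let $E$ be a complex eigenspace of $B$. Since $\dim E\le qk$, the restrictions of the $\omega_{i\gamma}$ to $E$ form a matrix with a minor of order $\dim E$. This minor is a nonzero polynomial in the covectors, so it is nonzero for almost all real covectors. Hence, for almost every $g$, no eigenvector is annihilated by all the $\omega_{i\gamma}$. This proves that $\mathcal G$ has full measure.

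Exhaust $\mathcal G$ by compact sets $K$, and let $0<t<\min\{qm,\underline D(\mu)\}$. Then $|x-y|^{-t}\in L^1(\mu\otimes\mu)$. Lemma 4(ii) with $Z'=Z$ and Lemma 2 give $\underline D(\phi_m\mu)\ge t$ almost everywhere. Together with (2.2), this proves (a). ∎

*Proof of Theorem 1(b).* Let $p$ have minimal period $k$, and let $\zeta$ be an eigenvalue of $B=DT^k(p)$ of geometric multiplicity greater than $qk$. Put $b=1$ if $\zeta$ is real and $b=2$ otherwise. Let $E$ be the real invariant subspace spanned by the real and imaginary parts of its eigenvectors. Then $e=\dim E\ge b(qk+1)$, and $B|_E$ satisfies a polynomial of degree $b$.

The rows of $D\phi_m(p)|_E$ are the covectors $\omega_{i\gamma}B^j|_E$. Their rank is therefore at most $bqk\le e-1$, for every $m$.

Choose a smooth disc tangent to $E$ at $p$, and give it a density proportional to $|x-p|^{-e/2}$. By Lemma 3, $D(\mu)=e$. By Taylor's formula, the part of the disc within distance $r$ of $p$ is mapped into a box with at most $e-1$ sides of order $r$ and all other sides of order $r^2$. Lemma 1 gives $C_{\phi_m\mu}(r^2)\gtrsim r^e\,r^{e-1}$, which proves (b). ∎

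**Corollary 1.** *Suppose that $X$ contains finitely many equilibria of (2.1) and meets countably many closed orbits. Suppose that every eigenvalue of $DF$ at these equilibria has geometric multiplicity at most $q$. Then, for all but countably many delays $\tau$, (3.1) holds for every $m$ and almost every $h$.*

*Proof.* Exclude those $\tau$ that are rational multiples of the period of one of the closed orbits. Exclude also those with $\tau(\zeta-\zeta')\in2\pi i\mathbb Z$ for two distinct eigenvalues $\zeta,\zeta'$ at an equilibrium. The only periodic points of $T$ in $X$ are then the equilibria, and at each of them $e^{\tau DF}$ has the same eigenspaces as $DF$. ∎

### 3.2 A false plateau produced by a marginal quiet state

The measure in Theorem 1(b) need not be invariant. We now show that the failure also occurs for the natural measure of a chaotic flow, and for all Lipschitz measurements.

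**Theorem 2.** *Let $n\ge3$, and let $\kappa$ be an even integer with $n/2\le\kappa<n$. There is a smooth flow on a closed $n$-manifold with the following properties.*

1. *It has an ergodic invariant probability $\mu$, equivalent to volume, with a positive Lyapunov exponent and $D(\mu)=2(n-\kappa)$.*
2. *For all but countably many $\tau$, its time-$\tau$ map is ergodic and has exactly one periodic point.*
3. *For every $\tau>0$, every $m$ and every Lipschitz $h:M\to\mathbb R^q$,*

$$\overline D(\phi_m\mu)\le q+\frac{2(n-\kappa)-q}{\kappa}. \tag{3.3}$$

If $n$ is divisible by 4 and $\kappa=n/2$, the true dimension is $n$, while every scalar measurement gives at most $3-2/n$. If $n-\kappa$ is fixed and $\kappa$ is large, the scalar bound is as close to 1 as we wish. The smallest example has $n=3$ and $\kappa=2$, with true dimension 2 and measured dimension at most $3/2$.

*Proof.* Take a hyperbolic automorphism $A$ of $\mathbb T^{n-1}$. Let

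$$M=\mathbb T^{n-1}\times[0,1]\big/\big((y,1)\sim(Ay,0)\big),$$

embedded smoothly in $\mathbb R^N$. The field $V_0=\partial_t$ preserves the volume $dy\,dt$. Fix $p\in M$ and put

$$F(x)=|x-p|^\kappa V_0(x),\qquad d\mu=\mathrm{const}\cdot|x-p|^{-\kappa}\,dy\,dt.$$

The field $F$ is smooth because $\kappa$ is even, and $\mu$ is finite because $\kappa<n$. Lemma 3 gives $D(\mu)=2(n-\kappa)$.

Outside the $V_0$-orbit of $p$, which is a null set, the flow $\Phi^t$ of $F$ is the special flow over $A$ with the integrable roof function

$$R(y)=\int_0^1|(y,t)-p|^{-\kappa}dt,$$

and $\mu$ is its standard invariant measure. It is ergodic because $A$ is ergodic. By the formula of Abramov (1959), its entropy is that of $A$ divided by $\int R\,dy$, so it is positive. The inequality of Ruelle (1978) bounds entropy by the sum of the positive Lyapunov exponents. This proves property 1.

The only equilibrium is $p$, and there are countably many closed orbits. So $p$ is the only periodic point of $\Phi^\tau$ unless $\tau$ is a rational multiple of one of their periods. An ergodic flow has countably many eigenvalues, so $\Phi^\tau$ is ergodic for all but countably many $\tau$. This proves property 2.

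Finally, let $|x-p|\le r$ and $0\le t\le m\tau$. Gronwall's inequality gives $|\Phi^tx-p|\lesssim r$. Hence $|F(\Phi^tx)|\lesssim r^\kappa$, and so $|\Phi^tx-x|\lesssim r^\kappa$. Use $h(x)$ and the differences $h(T^ix)-h(x)$ as linear coordinates of the delay vector. In these coordinates, $\phi_m(B(p,r))$ lies in a box with $q$ sides of order $r$ and all other sides of order $r^\kappa$. Lemma 1 gives

$$C_{\phi_m\mu}(r^\kappa)\gtrsim r^{2(n-\kappa)}\,r^{q(\kappa-1)},$$

which is (3.3). ∎

Adding a normal contraction in a tubular neighbourhood makes $M$ an attractor of an equation (2.1) in $\mathbb R^N$, with no new periodic points.

### 3.3 A false plateau produced by identical cells

The quiet state in Theorem 2 is not hyperbolic. For smooth measurements, a false plateau occurs even in uniformly hyperbolic systems.

Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Let $T_0=A\times\dots\times A$ act on $\ell\ge2$ copies of $\mathbb T^2$, which we call cells. Put $n=2\ell$ and

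$$D_n^*=\min\Big\{n,\ \min_{J=2,3,\dots}\Big(J+\frac{2n-2}{J}\Big)\Big\}.$$

**Theorem 3.** *Let $T=T_0$ and let $\mu$ be volume, so that $D(\mu)=n$. For every $m$ and almost every smooth scalar $h$,*

$$D(\phi_m\mu)=\min\{m,D_n^*\}. \tag{3.4}$$

*No smooth scalar $h$ gives a larger value.*

We have $D_n^*<n$ exactly when $n\ge8$. For example, $D_8^*=7.5$ and $D_{200}^*=39.9$, and $D_n^*\sim\sqrt{8n}$ for large $n$. As a function of $m$, (3.4) is exactly the curve expected from an attractor of dimension $D_n^*$.

The upper bound follows from a general estimate. Let $p$ be a fixed point of $T$. The operator $Uf=f\circ T$ acts on the $d$-jets at $p$ of functions vanishing at $p$. Let $Q_d$ be its minimal polynomial on that space and $\nu_d=\deg Q_d$, with $Q_0=1$. The sequence $\nu_d$ is nondecreasing.

**Lemma 5.** *Suppose that $\mu(B(p,r))\gtrsim r^a$. Then for every smooth scalar $h$ and all $m,J\ge1$,*

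$$\overline D(\phi_m\mu)\le\frac{2a+\nu_1+\dots+\nu_{J-1}}{J}. \tag{3.5}$$

*If the minimal polynomial of $DT(p)$ has degree $\rho$, the right side is at most $2a/J+J^\rho$.*

*Proof.* Assume that $h(p)=0$. For $0\le j<m$, let $d(j)$ be the largest $d\le J-1$ with $\nu_d\le j$, and put

$$f_j=U^{\,j-\nu_{d(j)}}Q_{d(j)}(U)h.$$

The operator applied to $h$ is a monic polynomial in $U$ of degree $j$. So $(f_j)_{j<m}$ is obtained from $\phi_m$ by an invertible triangular linear map.

The $d(j)$-jet of $f_j$ vanishes, so $|f_j|\lesssim r^{d(j)+1}$ on $B(p,r)$. Moreover,

$$\sum_{j<m}\big(J-1-d(j)\big)=\sum_{j<m}\#\{1\le d\le J-1:\nu_d>j\}\le\nu_1+\dots+\nu_{J-1}.$$

Lemma 1 with $\varepsilon=r^J$ gives (3.5).

For the last claim, let $B=DT(p)$ and write $B^t=\sum_{i<\rho}c_i(t)B^i$ for integers $t\ge0$. On homogeneous polynomials of degree $e$, the operator $f\mapsto f\circ B^t$ is a form of degree $e$ in the $c_i(t)$, with fixed operator coefficients. These operators thus span a space of dimension at most $\binom{e+\rho-1}{\rho-1}$. This bounds the degree of the minimal polynomial of $f\mapsto f\circ B$.

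The action of $U$ on $d$-jets is block triangular, with these operators for $e=1,\dots,d$ on the diagonal. Hence $\nu_d\le\binom{d+\rho}{\rho}\le(d+1)^\rho$, and $\nu_1+\dots+\nu_{J-1}\le J^{\rho+1}$. ∎

*Proof of Theorem 3.*

**Upper bound.** Near the origin, choose linear coordinates $u,s\in\mathbb R^\ell$ in which $T(u,s)=(\lambda u,\lambda^{-1}s)$. Every monomial is an eigenvector of $U$, with an eigenvalue $\lambda^j$. We call $j$ its weight.

The lowest degree of a nonconstant monomial of weight $j$ is

$$d_j=|j|\quad(j\ne0),\qquad d_0=2.$$

So $\nu_1=2$ and $\nu_d=2d+1$ for $d\ge2$. This gives $\nu_1+\dots+\nu_{J-1}=J^2-2$ for $J\ge2$. Lemma 5 with $a=n$, together with (2.2), gives $\overline D(\phi_m\mu)\le\min\{m,D_n^*\}$.

For the lower bound, fix $0<t<\min\{m,D_n^*\}$. We verify the hypothesis of Lemma 2.

**Step 1: choice of exponents.** Choose $1\le J\le n$ and $\sigma\in[0,1]$ so that the numbers

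$$\theta_j=1\ \ (d_j<J),\qquad\theta_j=\sigma\ \ (d_j=J),\qquad\theta_j=0\ \ (d_j>J)$$

have sum $t$. If $J=1$, then $\sum\theta_jd_j=t$. If $J\ge2$, then

$$\sum_j\theta_jd_j=Jt-\sum_{d_j<J}(J-d_j)=Jt-J^2+2.$$

In both cases $\sum\theta_jd_j<2n$, because $t<D_n^*$.

Put $\Theta=\sum_{j\ge1}\theta_j$ and $\Lambda=\sum_{j\ge1}(j-1)\theta_j$. Since $\theta_j=\theta_{-j}$, the inequalities $\sum\theta_j<n$ and $\sum\theta_jd_j<2n$ become

$$\Theta+\theta_0/2<\ell,\qquad\Lambda+\Theta+\theta_0<2\ell. \tag{3.6}$$

**Step 2: pairs not close to a common periodic point.** Let $\Pi$ be the finite set of points of period at most $2m$. Near each $p\in\Pi$ write $x=p+(u,s)$, so that $Tx=Tp+(\lambda u,\lambda^{-1}s)$. For each monomial $f(u,s)$ of degree between 1 and $n$, add to $\mathcal P$ a smooth function $g_f$ that equals $f$ near every point of $\Pi$.

The set of $g$ for which $h$ is injective on $\Pi$ is open and has full measure. Let $K$ be a compact subset of it. Let $Z'$ be $Z$ with those triples removed in which $x$ and $y$ lie in the same small open ball about a point of $\Pi$. By Lemma 4, estimate (3.2) holds on $Z'$. The function $|x-y|^{-t}$ is integrable because $t<n$.

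**Step 3: pairs close to a common periodic point.** Let $x=p+(u,s)$ and $y=p+(u',s')$. For $1\le j\le n$, set

$$w_j=|u^{\otimes j}-u'^{\otimes j}|,\qquad w_{-j}=|s^{\otimes j}-s'^{\otimes j}|,\qquad w_0=|u\otimes s-u'\otimes s'|.$$

For each weight $j$, choose a monomial $f_j$ of that weight with $|f_j(u,s)-f_j(u',s')|\gtrsim w_j$. If the balls are small enough, adding $g_{f_j}$ to $h$ changes $\phi_m(x)-\phi_m(y)$ by

$$\big(f_j(u,s)-f_j(u',s')\big)\,(1,\lambda^j,\dots,\lambda^{(m-1)j}).$$

Any collection of at most $m$ of these Vandermonde vectors is independent. Let $S$ be a set of at most $m$ weights. Integrating first along the directions $g_{f_j}$, $j\in S$, gives

$$\mathrm{Leb}\{g\in K:|\phi_m(x)-\phi_m(y)|\le\varepsilon\}\lesssim\prod_{j\in S}\frac{\varepsilon}{w_j}.$$

The vector $\theta$ has entries in $[0,1]$ and sum at most $m$. It is therefore a convex combination of indicator vectors of such sets $S$. Taking the corresponding geometric mean bounds the left side by a constant times $\varepsilon^tW$, where

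$$W=\prod_jw_j^{-\theta_j}.$$

**Step 4: integrability of $W$.** Put $R=\max\{|u|,|u'|\}$ and $\delta=\min\{|u-u'|,|u+u'|\}$. We claim that

$$w_j\gtrsim R^{j-1}\delta\qquad(j\ge1). \tag{3.7}$$

Assume that $\alpha=|u|\ge\beta=|u'|$, and put $\gamma=|\langle u,u'\rangle|$. Then

$$w_j^2\ge(\alpha^j-\beta^j)^2+2\big((\alpha\beta)^j-\gamma^j\big),\qquad\delta^2=(\alpha-\beta)^2+2(\alpha\beta-\gamma).$$

If $\beta\ge\alpha/2$, comparing term by term gives $w_j^2\ge2^{1-j}\alpha^{2j-2}\delta^2$. If $\beta<\alpha/2$, then $w_j\ge\alpha^j/2$ and $\delta\le2\alpha$. This proves (3.7). The same bound holds for $w_{-j}$ in the variables $s,s'$.

Next let $\tilde R=\max\{|s|,|s'|\}$. Projecting the first factor of $u\otimes s-u'\otimes s'$ onto $u'^\perp$, or onto $u^\perp$, gives $w_0\ge|u\wedge u'|\,\tilde R/R$. Likewise $w_0\ge|s\wedge s'|\,R/\tilde R$. Hence $w_0^2\ge|u\wedge u'|\,|s\wedge s'|$. Therefore

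$$W\lesssim G(u,u')\,G(s,s'),\qquad G(u,u')=R^{-\Lambda}\delta^{-\Theta}|u\wedge u'|^{-\theta_0/2}.$$

By symmetry, it suffices to integrate $G$ over the region where $|u'|\le|u|\le1$ and $\delta=|v|$, with $v=u'-u$. There $|v|\le2|u|$ and $|u\wedge u'|=|u||v|\sin\psi$, where $\psi$ is the angle between $u$ and $v$.

The angular integral of $(\sin\psi)^{-\theta_0/2}$ is finite, since $\theta_0/2\le1/2<\ell-1$. The radial integral is

$$\int_0^1r^{\ell-1-\Lambda-\theta_0/2}\int_0^{2r}\varrho^{\ell-1-\Theta-\theta_0/2}\,d\varrho\,dr,$$

and it is finite by (3.6).

Lemma 2 now gives $\underline D(\phi_m\mu)\ge t$ for almost every $g$. Letting $t$ increase to $\min\{m,D_n^*\}$ proves (3.4). ∎

The effect survives when the cells interact, and the interaction need not preserve volume.

**Corollary 2.** *Let $T$ be a smooth diffeomorphism that commutes with all permutations of the cells and is sufficiently $C^1$-close to $T_0$. Its Sinai–Ruelle–Bowen measure $\mu$ satisfies $\underline D(\mu)\ge n-1$. For every smooth scalar $h$ and every $m$,*

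$$\overline D(\phi_m\mu)\le19\,n^{4/5}.$$

*Proof.* The map $T$ is a transitive Anosov diffeomorphism. For small $\eta$, let $B_L(x)$ be the set of $y$ whose iterates stay $\eta$-close to those of $x$ at the times $-L,\dots,L$. By the Gibbs property (Bowen, 1975), $\mu(B_L(x))$ is uniformly comparable to the inverse of the product of the unstable Jacobians along this orbit segment.

Given $\delta>0$, take $T$ close enough to $T_0$. Then

$$(\lambda+\delta)^{-nL}\lesssim\mu(B_L(x))\lesssim(\lambda-\delta)^{-nL}.$$

In the flat metric, $B_L(x)$ contains the ball about $x$ of radius $\eta(\lambda+\delta)^{-L}$. It is also contained in the ball of radius $2\eta(\lambda-\delta)^{-L}$. Indeed, the larger of the $u$ and $s$ components of $y-x$ grows by a factor of at least $\lambda-\delta$ at each step, in forward or backward time respectively.

For small $\delta$ it follows that

$$r^{n+1}\lesssim\mu(B(x,r))\lesssim r^{n-1}$$

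uniformly in $x$. In particular, $\underline D(\mu)\ge n-1$.

The unique fixed point $p$ near the origin is fixed by all permutations. So $DT(p)$ has one $2\times2$ block $B_0$ in all diagonal positions and one block $B_1$ in all others. It is similar to the direct sum of $B_0+(\ell-1)B_1$ and $\ell-1$ copies of $B_0-B_1$. Its minimal polynomial thus has degree at most 4. Apply Lemma 5 with $a=n+1$ and $J=\lceil n^{1/5}\rceil$. ∎

## 4. Conclusions

In this study we showed that the validity of the dimension test is decided at the periodic points of short period. When they are $q$-observable, the plateau is the true dimension, and it is reached as soon as $qm\ge D$. This covers every system with isolated periodic points and simple eigenvalues.

A marginal quiet state, or a symmetry between parts of the system, can produce a plateau far below the true dimension. More delays and longer records do not correct it. A low plateau in a magnetospheric signal therefore supports low-dimensional chaos only under an additional assumption on the dynamics. Theorem 1 identifies that assumption, and gives the number of simultaneous channels needed to meet it.

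## 5. Discussion and earlier results

The closest earlier work is that of Ding et al. (1993) and Sauer and Yorke (1997), to whom the law $\min\{m,D\}$ is due. Our comparison is with the general form of that law recalled in Section 1. Theorem 2 contradicts it for every $C^1$ measurement, with a system that has a single periodic point. The projection theorem for general maps, which involves no delays (Sauer and Yorke, 1997; Hunt and Kaloshin, 1997), is unaffected. The averaging argument of Lemma 2 is the one used in those papers, and goes back to Kaufman (1968).

Takens (1981) and Sauer, Yorke and Casdagli (1991) obtain smooth embeddings by assuming distinct eigenvalues at short periodic orbits and taking $m$ above twice the dimension. Theorem 1 needs no embedding, holds for every $m$, and uses the weakest possible condition for general measures. Barański, Gutman and Śpiewak (2024) and Śpiewak (2025) prove results for delay maps that hold at almost every point, including the preservation of local dimensions. Such statements ignore individual periodic points, whereas the correlation integral can be dominated by their neighbourhoods.

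Several ingredients are borrowed. The eigenvector criterion in Theorem 1 is the observability test of Hautus (1969). King and Stewart (1992) and Grigoriev (1998) showed that symmetry obstructs delay embedding. The Vandermonde structure of delay maps at a fixed point appears in Axås and Haller (2023). Stopping a flow at one point is a classical construction (Oxtoby, 1953). The new elements are the sharp criterion for the correlation dimension, the counterexamples with natural measures, and the exact value (3.4).

Low estimates have previously been attributed to autocorrelation (Theiler, 1986), coloured noise (Osborne and Provenzale, 1989) and weak coupling of the measured variable (Lorenz, 1991). The mechanism found here differs from these. It occurs in deterministic systems, for typical measurements, after both limits of infinite record length and vanishing radius have been taken.

Our results concern autonomous dynamics, which corresponds to a steady solar wind. The examples are mathematical models and are not derived from the plasma equations. Whether quiet states or symmetries of the real magnetosphere lower the measured dimension in this way remains a question for observations.
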